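\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Gd}{G^{\rm dom}}
\newcommand{\Gr}{G^{\rm ran}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Classification of the symmetry groups of operator fractional Brownian motions and fields with prescribed exponents}
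\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Operator fractional Brownian motions (OFBMs) and fields (OFBFs) are the operator self-similar Gaussian processes and fields with stationary increments. The symmetry groups of $\R^n$-valued OFBMs have been classified for $n\le3$. For OFBFs on $\R^m$, the pairs of domain and range symmetry groups have been classified in dimensions $(m,1)$ and $(2,2)$.

We solve both problems in all dimensions. More precisely, under the standard assumption on the eigenvalues of the exponents, we determine which pairs of groups occur with any given pair of exponents. It follows that, for every fixed non-scalar exponent, almost every OFBM has minimal symmetry, while for a scalar exponent and $n\ge 2$ none does. We also compute the codimension of each symmetry type in the parameter space of OFBMs. In particular, non-minimal symmetry has codimension exactly $2n-2$.
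\end{abstract}

\section{Introduction}

An operator fractional Brownian field (OFBF) is a zero mean, stochastically continuous, $\R^n$-valued Gaussian field $X=\{X(t)\}_{t\in\R^m}$ which has stationary increments and satisfies
\[
\{X(c^Et)\}_{t\in\R^m}\stackrel{\mathcal L}{=}\{c^HX(t)\}_{t\in\R^m},\qquad c>0,
\]
for a pair of real matrices $(E,H)$, called exponents. It is required to be proper, that is, $X(t)$ has a nonsingular covariance matrix for $t\neq0$. When $m=1$ and $E=1$, one speaks of an operator fractional Brownian motion (OFBM). Unless stated otherwise, we make the usual assumption
\begin{equation}\label{e:eig}
0<\min\Re\,{\rm eig}(H)\le\max\Re\,{\rm eig}(H)<\min\Re\,{\rm eig}(E).
\end{equation}
By Didier and Pipiras (2011), an OFBM then has the spectral density
\begin{equation}\label{e:ofbm}
f(x)=x^{-1}x^{-H}AA^*x^{-H^*},\qquad f(-x)=\overline{f(x)},\qquad x>0,
\end{equation}
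for some complex matrix $A$. Conversely, (\ref{e:ofbm}) defines an OFBM whenever $\Re(AA^*)$ is invertible.

The domain and range symmetry groups of $X$ are
\[
\Gd=\{C\in GL(m):X(C\,\cdot)\stackrel{\mathcal L}{=}X\},\qquad
\Gr=\{C\in GL(n):CX\stackrel{\mathcal L}{=}X\}.
\]
For an OFBM, $\Gr$ is simply called the symmetry group, and $\Gd$ is $\{\pm1\}$ or $\{1\}$ according to whether the process is time reversible or not. By Hudson and Mason (1982), the exponents of an OFBM form the set $H+T(\Gr)$, where $T(G)$ is the Lie algebra of $G$. Hence the exponent is identifiable exactly when $\Gr$ is finite.

Didier and Pipiras (2012) proved that $\Gr$ is minimal, i.e., equal to $\{\pm I\}$, on an open dense set of parameters. They listed the possible groups for $n=2,3$, assuming $\Re(AA^*)$ invertible, and left general $n$ as an open question. Didier, Meerschaert and Pipiras (2018) characterized the domain groups of OFBFs and found the possible pairs $(\Gd,\Gr)$ in dimensions $(m,1)$ and $(2,2)$. They posed general $(m,n)$ as an open problem. We know of no later solution of either problem. For operator stable L\'evy processes in the plane, exponents and symmetries were classified jointly by Cohen, Meerschaert and Rosi\'nski (2010).

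Our main result, Theorem \ref{t:main}, determines all the quadruples $(E,H,\Gd,\Gr)$ that occur under (\ref{e:eig}). Forgetting the exponents, we obtain answers to both problems. The range groups are the products of orthogonal, unitary and compact symplectic groups, each factor acting on a number of copies of its defining representation. The only interaction between $\Gd$ and $\Gr$ depends on whether $-I\in\Gd$. Prescribing the exponent is hardest for time reversible OFBMs and isotropic OFBFs. There the answer depends on the Jordan form of $H$, and it has four exceptional families in low dimensions.

We also sharpen the genericity theorem of Didier and Pipiras (2012) in two ways. We find exactly the exponents $H$ for which minimal symmetry is generic when $H$ is held fixed. We then compute the codimension of every symmetry type. For instance, OFBMs with multiple exponents have codimension $4n-6$, except that the codimension is $8$ when $n=4$.

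Several of our tools come from earlier work. The structure of real matrix algebras was applied to Gaussian covariances by Andersson (1975). The condition on orbits in Theorem \ref{t:main}, and the reduction to finitely many orbits, go back to Meerschaert and Veeh (1995), and to Didier et al.\ (2018) for OFBFs. Conditions (E1) and (E2) below appear in the theorem of Hsin (2000) on complex matrices similar to irreducible ones. The degeneration in Lemma \ref{l:degen} is an instance of the associated cones of Borho and Kraft (1979).

The paper is organized as follows. Section \ref{s:prelim} contains notation and background. The main theorem is proved in Section \ref{s:main}. Section \ref{s:class} derives the classification of the groups, and Section \ref{s:min} treats minimal symmetry. Two results on matrix algebras are proved in the appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

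The letter $\F$ stands for $\R$, $\C$ or the quaternions $\HH$. We write $\mathbf i,\mathbf j$ for imaginary units of $\F$, and keep $i$ for the one in Fourier transforms. $M(d,\F)$ is the \emph{real} algebra of $d\times d$ matrices over $\F$, with conjugate transpose $*$, matrix units $e_{jl}$ and unitary group $U(d,\F)$. Conjugates of $M\in M(d,\F)$ are taken under $GL(d,\F)$. All subalgebras contain $I$, and a $*$-algebra is a subalgebra closed under $*$. The commutant of $\mathcal S\subseteq M(n,\R)$ is $\mathcal S'$. We put $[M,Y]=MY-YM$ and $W^{-*}=(W^*)^{-1}$.

\subsection{Spectral measures and commuting exponents}

By Baek, Didier and Pipiras (2014, Theorem 3.1), the covariance of an OFBF satisfying (\ref{e:eig}) is
\[
\Gamma(s,t)=\mathbb EX(s)X(t)^*=\int_{\R^m\setminus\{0\}}(e^{i\langle s,x\rangle}-1)(e^{-i\langle t,x\rangle}-1)F(dx).
\]
The measure $F$ takes Hermitian positive semidefinite values, integrates $\min(1,|x|^2)$, and satisfies $F(-U)=\overline{F(U)}$. It is determined by the law of $X$. Therefore $C\in\Gd$ if and only if $F$ is invariant under $C^*$, and $C\in\Gr$ if and only if $CFC^*=F$. Likewise,
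\begin{equation}\label{e:scaling}
F(r^{E^*}U)=r^{-H}F(U)r^{-H^*},\qquad r>0.
\end{equation}
Note that $-I\in\Gd$ if and only if $F$ is real. Both symmetry groups are compact (Didier, Meerschaert and Pipiras (2017), Proposition 2.1).

Conversely, suppose that (\ref{e:eig}) holds and $E+E^*>0$. Then $|r^{E^*}\theta|$ increases with $r$, and $(r,\theta)\mapsto r^{E^*}\theta$ is an analytic diffeomorphism from $(0,\infty)\times S^{m-1}$ onto $\R^m\setminus\{0\}$. Let $Q(\theta)$ be continuous and Hermitian positive definite, with $Q(-\theta)=\overline{Q(\theta)}$. Then
\begin{equation}\label{e:density}
f(r^{E^*}\theta)=r^{-\tr E}\,r^{-H}Q(\theta)r^{-H^*}
\end{equation}
is the spectral density of an OFBF with exponents $(E,H)$. Indeed, the Jacobian is comparable to $r^{\tr E-1}$, so (\ref{e:eig}) gives integrability. Relation (\ref{e:scaling}) holds by a change of variables, and $f>0$ gives properness.

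The next lemma is known; see Hudson, Jurek and Veeh (1986) for the idea, and Didier et al.\ (2017) for fields.

\begin{lemma}\label{l:comm}
Let $K\subset GL(m)$ and $G\subset GL(n)$ be compact groups. If an OFBF with exponents $(E,H)$ has $\Gd=K$ and $\Gr=G$, then
\begin{equation}\label{e:split}
E=E_0+Y,\quad H=H_0+Z,\qquad E_0\in K',\ Y\in T(K),\ H_0\in G',\ Z\in T(G).
\end{equation}
Given any decomposition (\ref{e:split}), an OFBF with these groups has exponents $(E,H)$ if and only if it has exponents $(E_0,H_0)$. Condition (\ref{e:eig}) is the same for the two pairs.
\end{lemma}

\begin{proof}
By self-similarity, $c^H$ normalizes $G$. For $g\in G$, differentiating $gc^Hg^{-1}c^{-H}\in G$ at $c=1$ gives $gHg^{-1}-H\in T(G)$. So we can take the Haar average $H_0=\int_GgHg^{-1}dg$. In any decomposition, $H_0$ commutes with $Z$, the eigenvalues of $Z$ are imaginary, and $c^H=c^{H_0}c^Z$ with $c^Z\in G$. The same arguments apply to $E$, and the claims follow.
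\end{proof}

\subsection{Matrix algebras and their centralizers}

A \emph{type} in dimension $n$ is an unordered list $\tau$ of triples $(\F_a,d_a,k_a)$, $a=1,\dots,s$, with repetitions allowed, such that $d_a,k_a\ge1$ and
\[
n=\sum_a\beta_ad_ak_a,\qquad \beta_a=\dim_\R\F_a.
\]
Identify $\R^n$ isometrically with the space of tuples $(Y_a)$, where $Y_a$ is a $d_a\times k_a$ matrix over $\F_a$. Define
\[
\A_\tau=\bigoplus_a\A_a,\quad\A_a=M(d_a,\F_a),\qquad G_\tau=\prod_aU(k_a,\F_a).
\]
They act on $\R^n$ by $Y_a\mapsto M_aY_a$ and $Y_a\mapsto Y_aU_a^*$, respectively. Thus $\A_\tau$ is a $*$-algebra in $M(n,\R)$, and $G_\tau\subseteq O(n)$. For example, $(\R,n,1)$ gives $\{\pm I\}$, $(\R,1,n)$ gives $O(n)$, and $(\C,1,1)$ gives $SO(2)$.

We use the classical structure theorem: \emph{every $*$-algebra in $M(n,\R)$ is orthogonally conjugate to some $\A_\tau$} (see, e.g., Maehara and Murota (2010)). The commutant of $\A_\tau$ is $\bigoplus_aM(k_a,\F_a)$, acting on the right, and it is spanned by $G_\tau$. By the double commutant theorem,
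\begin{equation}\label{e:dual}
G_\tau=O(n)\cap\A_\tau',\qquad \A_\tau=G_\tau'.
\end{equation}
The conjugacy class of $G_\tau$ therefore determines the simple factors of $\A_\tau$ and their multiplicities, and hence determines $\tau$.

For $\mathcal S\subseteq M(n,\R)$, let $G(\mathcal S)=\{C\in GL(n):CYC^*=Y\text{ for all }Y\in\mathcal S\}$. By (\ref{e:dual}), $G(\mathcal S)\supseteq G_\tau$ if and only if $\mathcal S\subseteq\A_\tau$.

\begin{lemma}\label{l:forms}
Suppose that the span of $\mathcal S$ is closed under $*$ and contains $WW^*$, where $W\in GL(n)$. Let $\B$ be the algebra generated by $W^{-1}\mathcal SW^{-*}$. Then
\[
G(\mathcal S)=W(O(n)\cap\B')W^{-1},
\]
so $G(\mathcal S)$ is conjugate to some $G_\tau$. If $W\in\A_\tau$, then $G(\mathcal S)=G_\tau$ if and only if $\B=\A_\tau$.
\end{lemma}

\begin{proof}
We have $C\in G(\mathcal S)$ if and only if $O=W^{-1}CW$ satisfies $OYO^*=Y$ on the span of $W^{-1}\mathcal SW^{-*}$. That span contains $I$, so the condition says that $O$ is orthogonal and commutes with $\B$. Now $\B$ is a $*$-algebra. By the structure theorem and (\ref{e:dual}), $O(n)\cap\B'$ is conjugate to some $G_\tau$ and has commutant $\B$. The last claim follows because $W\in\A_\tau$ commutes with $G_\tau$.
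\end{proof}

\section{Symmetry groups with prescribed exponents}\label{s:main}

\subsection{The main result}

Lemma \ref{l:forms} applies to $\mathcal S=\{\Gamma(s,t)\}$. After linear changes of coordinates, every OFBF thus has $\Gr=G_\tau$ for some $\tau$, and $\Gd\subseteq O(m)$. We state the theorem in such coordinates.

A closed subgroup $K\subseteq O(m)$ is \emph{orbit-closed} if it equals
\[
\widetilde K=\{C\in O(m):Cx\in Kx\text{ for all }x\in\R^m\}.
\]
These are the maximal groups of Meerschaert and Veeh (1995).

To $M\in M(d,\F)$ we attach a complex $N\times N$ matrix $\widehat M$. If $\F=\R$ or $\C$, then $\widehat M=M$ and $N=d$. If $\F=\HH$, write $M=M_1+M_2\mathbf j$ with complex $M_1,M_2$, and set
\[
\widehat M=\begin{pmatrix}M_1&M_2\\-\overline{M_2}&\overline{M_1}\end{pmatrix},\qquad N=2d.
\]
Let $\mu(M)=(\mu_1\ge\mu_2\ge\cdots)$ be the partition of $N$ formed by all the nonzero numbers
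\[
w_j(\lambda)=\dim\ker(\widehat M-\lambda I)^j-\dim\ker(\widehat M-\lambda I)^{j-1},\qquad\lambda\in\C,\ j\ge1.
\]
Then $\mu_1$ is the largest dimension of an eigenspace of $\widehat M$, and the number of parts is the degree of its minimal polynomial. For diagonalizable $\widehat M$, the parts are the multiplicities of the eigenvalues.

\begin{definition}
A matrix $M\in M(d,\F)$, $d\ge2$, is \emph{admissible} if none of the following holds:
\begin{itemize}
\item[(E1)] $\mu_1>N/2$;
\item[(E2)] $N\ge3$ and $\mu(M)$ has at most two parts;
\item[(E3)] $\F=\C$, $d=2$, and the eigenvalues of $M$ satisfy $(\lambda_1-\lambda_2)^2\in\R$;
\item[(E4)] $\F=\HH$ and $\mu(M)$ is $(2,1,1)$, $(2,2,2)$ or $(4,2,2)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:main}
Let $m,n\ge1$, and let $(E,H)$ satisfy (\ref{e:eig}). Let $K$ be a closed subgroup of $O(m)$, and let $\tau$ be a type in dimension $n$. There is an OFBF with exponents $(E,H)$, $\Gd=K$ and $\Gr=G_\tau$ if and only if all of the following hold.
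\begin{itemize}
\item[(a)] $K$ is orbit-closed.
\item[(b)] If $-I\in K$, no $\A_a$ equals $\C$ or $\HH$. If $-I\notin K$, some $\A_a$ differs from $\R$.
\item[(c)] $E\in K'+T(K)$, and $H=M_1\oplus\cdots\oplus M_s+Z$ with $M_a\in\A_a$ and $Z\in T(G_\tau)$.
\item[(d)] If $m=1$ and $K=\{1\}$, then $M_a$ is noncentral in $\A_a$ whenever $\A_a$ is noncommutative, and the numbers $M_a$ with $\A_a=\R$ are pairwise distinct.
\item[(e)] If $K=O(m)$, then $M_a$ is admissible whenever $d_a\ge2$, and the numbers $M_a$ with $\A_a=\R$ are pairwise distinct.
\end{itemize}
The OFBF can then be chosen with a positive definite spectral density that is real analytic on $\R^m\setminus\{0\}$.
\end{theorem}

The proof shows that the choice of decomposition in (c) does not matter. Time reversible OFBMs are the case $m=1$ of (e).

\subsection{The algebra generated along a ray}

Let $M,L\in M(d,\F)$ with $L^*=-L$, and put $\Lambda_M(Y)=MY+YM^*$. Let $\B(M,L)$ be the algebra generated by
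\[
e^{tM}e^{tM^*}\quad\text{and}\quad e^{tM}Le^{tM^*},\qquad t\in\R.
\]
Equivalently, it is generated by $\Lambda_M^j(I)$ and $\Lambda_M^j(L)$, $j\ge0$. It is a $*$-algebra containing $M+M^*$ and $L$. Since $[M,Y]=\Lambda_M(Y)-Y(M+M^*)$ and $[M,\cdot\,]$ is a derivation,
\begin{equation}\label{e:ad}
[M,\B(M,L)]\subseteq\B(M,L).
\end{equation}

For a Hermitian $Q\in M(n,\C)$, let $G(H,Q)=G(\mathcal S)$, where $\mathcal S$ consists of the real and imaginary parts of the matrices $e^{tH}Qe^{tH^*}$, $t\in\R$. If $Q=W(I+iL)W^*$ with $W\in GL(n)$ and $L$ real, Lemma \ref{l:forms} gives
\begin{equation}\label{e:group}
G(H,Q)=W\bigl(O(n)\cap\B(W^{-1}HW,L)'\bigr)W^{-1}.
\end{equation}
The OFBM (\ref{e:ofbm}) has $\Gr=G(H,AA^*)$. The next lemma lets us use (\ref{e:group}) even if $\Re(AA^*)$ is singular.

\begin{lemma}\label{l:ray}
Let $X$ have exponents $(\eta I,H)$, $\eta>0$, and suppose that $m=1$ or $\Gd=O(m)$. Then $\Gr=G(H,Q)$ for a Hermitian $Q$ with $\Re Q>0$. If $\Gd=O(m)$, this $Q$ is real.
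\end{lemma}

\begin{proof}
Let $U_r=[r^\eta,\infty)$ if $m=1$, and $U_r=\{|x|\ge r^\eta\}$ otherwise. Put $Q=F(U_1)$, which is real if $-I\in\Gd$. By (\ref{e:scaling}), $F(U_r)=r^{-H}Qr^{-H^*}$. The measures $F$ and $CFC^*$ are determined by their values on the sets $U_r$, so $\Gr=G(H,Q)$.

Suppose that $v\in\R^n$ and $v^*Qv=0$. The analytic function $r\mapsto v^*F(U_r)v$ vanishes for $r\ge1$, hence for all $r$. So $v^*X(t)=0$ a.s., and $v=0$ by properness.
\end{proof}

\begin{remark}
Theorem 3.1 of Didier and Pipiras (2012), as stated in the arXiv version, imposes the condition on the imaginary part only at $t=0$. This is not enough in general. Take $n=3$, $H=\frac12I+J$ and $AA^*=I+iL$, where $J,L$ are linearly independent skew-symmetric matrices and $\|L\|<1$. That theorem gives the centralizer of $L$ in $O(3)$, an infinite group. However, $\B(H,L)$ contains $L$ and $[J,L]$, which generate $M(3,\R)$, so $\Gr=\{\pm I\}$. Their lists for $n=2,3$ and their genericity conclusion agree with the results below.
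\end{remark}

The next two propositions are proved in the appendix.

\begin{proposition}\label{p:irrev}
Let $M\in\A=M(d,\F)$. Suppose that $\A=\C$ or that $M$ is noncentral. Then $\B(M',L)=\A$ for some conjugate $M'$ of $M$ and some $L=-L^*\neq0$.
\end{proposition}

\begin{proposition}\label{p:rev}
Let $M\in\A=M(d,\F)$, $d\ge2$. Then $\B(M',0)=\A$ for some conjugate $M'$ of $M$ if and only if $M$ is admissible. In that case, $\|M'+M'^*\|$ can be made arbitrarily large.
\end{proposition}

They are combined over the factors of $\A_\tau$ as follows.

\begin{lemma}\label{l:glue}
Let $\B(M_a,L_a)=\A_a$ for all $a$, and put $P_a=M_a+M_a^*$. Suppose that, for all $a\ne b$, either $P_a,P_b$ or $L_a,L_b$ have different minimal polynomials over $\R$. Then $\B(\bigoplus M_a,\bigoplus L_a)=\A_\tau$.
\end{lemma}

\begin{proof}
The algebra $\B(\bigoplus M_a,\bigoplus L_a)$ projects onto each simple algebra $\A_a$, so the kernels of these projections are maximal ideals. If two kernels were equal, an isomorphism $\A_a\to\A_b$ would take $P_a$ to $P_b$ and $L_a$ to $L_b$, contrary to the hypothesis. Now apply the Chinese remainder theorem.
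\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\emph{Necessity.} Let $X$ be such a field. The compact groups $K$ and $\widetilde K$ have the same orbits, and each orbit carries a unique $K$-invariant probability measure. So a test function has the same average over $K$ as over $\widetilde K$. It follows that the $K$-invariant measure $F$ is $\widetilde K$-invariant, which proves (a).

All values of $\Gamma$, $\Re F$ and $\Im F$ lie in $\A_\tau$. Fix $t_0\ne0$ and let $W=\Gamma(t_0,t_0)^{1/2}\in\A_\tau$. By Lemma \ref{l:forms}, the matrices $W^{-1}\Gamma(s,t)W^{-1}$ generate $\A_\tau$. If $-I\in K$, then $F$ is real and these matrices are symmetric. Their components in a factor $\C$ or $\HH$ would be real, so there is no such factor. On the other hand, if all $\A_a=\R$, then $\A_\tau$ contains no nonzero skew-symmetric matrix. Then $\Im F=0$ and $-I\in K$. This proves (b).

Lemma \ref{l:comm} gives (c), and allows us to replace $(E,H)$ by $(E_0,H_0)$ with $H_0=\bigoplus M_a$. In cases (d) and (e), $E_0$ is scalar. Take $Q$ from Lemma \ref{l:ray}. Its real and imaginary parts lie in $\A_\tau$, so $Q=W(I+iL)W$ with $W=(\Re Q)^{1/2}$ and $L$ in $\A_\tau$. By Lemma \ref{l:forms},
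\begin{equation}\label{e:gen}
\B(W^{-1}H_0W,L)=\A_\tau.
\end{equation}
In particular, $\B(W_a^{-1}M_aW_a,L_a)=\A_a$. If $M_a$ is central, this algebra is $\R[L_a]$, which is commutative. If $\A_a=\A_b=\R$ and $M_a=M_b$ with $a\ne b$, then all the generators have equal components $a$ and $b$, which contradicts (\ref{e:gen}). If $K=O(m)$, then $L=0$, and Proposition \ref{p:rev} gives admissibility. This proves (d) and (e).

\medskip
\emph{Sufficiency.} By Lemma \ref{l:comm}, we may assume that $E\in K'$ and $H=\bigoplus M_a$. In each of three cases we choose an analytic function $Q(\theta)$ for (\ref{e:density}).

\medskip
Case 1: $m=1$ and $K=\{1\}$. If $\A_a=\R$, put $W_a=1$ and $L_a=0$. Otherwise, Proposition \ref{p:irrev} gives $W_a$ and $L_a\ne0$ with $\B(W_a^{-1}M_aW_a,L_a)=\A_a$. Rescale the nonzero $L_a$ so that their norms are distinct and less than $1$. By (d) and Lemma \ref{l:glue}, (\ref{e:gen}) holds with $W=\bigoplus W_a$ and $L=\bigoplus L_a$. Set $Q(\pm1)=W(I\pm iL)W^*$. Then $\Gr=G_\tau$ by (\ref{e:group}). By (b), $L\ne0$, so $\Gd=\{1\}$.

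\medskip
Case 2: $K=O(m)$. Here $E$ is scalar. By (b), each factor has $\A_a=\R$ or $d_a\ge2$. For the latter factors, choose $M_a'=W_a^{-1}M_aW_a$ by Proposition \ref{p:rev}. Do this so that the norms $\|M_a'+M_a'^*\|$ are distinct and exceed $2|M_b|$ whenever $\A_b=\R$. By (e) and Lemma \ref{l:glue}, (\ref{e:gen}) holds with $L=0$. Set $Q\equiv WW^*$. Then $\Gr=G_\tau$. The compact group $\Gd$ contains $O(m)$, and so equals it.

\medskip
Case 3: $m\ge2$ and $K\ne O(m)$. The positive definite matrix $R=\int_0^1r^Er^{E^*}dr/r$ commutes with $K$ and satisfies $ER+RE^*=I$. The change of variables $t\mapsto R^{1/2}t$ preserves $K$ and replaces $E$ by $R^{-1/2}ER^{1/2}$. We may thus assume that $E+E^*>0$.

We first construct a polynomial $\psi\ge0$ on $S^{m-1}$ such that
\begin{equation}\label{e:psi}
\{C\in O(m):\psi\circ C=\psi\}=K,\qquad\psi(\pm e_j)=0,\quad j=1,\dots,m,
\end{equation}
where the $e_j$ are the standard basis vectors. By (a), $K$ is not transitive on the sphere, and $K$ is the intersection of the setwise stabilizers of its orbits. Closed subgroups of $O(m)$ satisfy the descending chain condition. Hence finitely many distinct orbits $O_1,\dots,O_u\subset S^{m-1}$ already give this intersection. Enlarge the list to include the orbits of all $\pm e_j$.

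The algebra of $K$-invariant polynomials separates orbits and has finitely many generators $q_l$. So $\rho_j=\sum_l(q_l-q_l(O_j))^2$ is invariant and vanishes exactly on $O_j$. It is a nonzero analytic function on the connected manifold $S^{m-1}$. It therefore vanishes to a finite order $\nu_j$, which is the same at all points of $O_j$. Let $\psi=\prod_j\rho_j^{n_j}$, where the integers $n_j\geq1$ make the products $n_j\nu_j$ distinct. An orthogonal map preserving $\psi$ preserves its orders of vanishing, hence each $O_j$. This proves (\ref{e:psi}).

Let $\psi_+$ and $\psi_-$ be the even and odd parts of $\psi$. Then $|\psi_-|\le\psi_+$, the function $\psi_+$ is nonconstant, and $\psi_-\equiv0$ if and only if $-I\in K$. Let $I,S_1,\dots,S_p$ be a basis of the symmetric elements of $\A_\tau$, and $L_1,\dots,L_q$ a basis of the skew-symmetric ones. Define
\[
Q=I-\varepsilon\Bigl(\psi_+I+\delta\sum_{j=1}^p\psi_+^{\,j+1}S_j+i\delta\sum_{j=1}^q\psi_-\psi_+^{\,j-1}L_j\Bigr).
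\]
Both sums are bounded in norm by a constant times $\psi_+$. So, for small $\delta,\varepsilon>0$, we have $0<Q\le I$. Moreover, $Q$ is $K$-invariant, $Q(-\theta)=\overline{Q(\theta)}$, and $Q(e_j)=I$. By (b), $q\ge1$ unless $\psi_-\equiv0$. Thus the value $Q(\theta)$ determines the value $\psi(\theta)$.

Let $f$ be given by (\ref{e:density}). Its real and imaginary parts lie in $\A_\tau$. The powers of $\psi_+$ are linearly independent, so the values of $\Re Q$ span the symmetric elements of $\A_\tau$. If $-I\in K$, these generate $\A_\tau$ by (b), since the Hermitian matrices generate $M(d,\F)$ for $d\ge2$. If $-I\notin K$, the functions $\psi_-\psi_+^{j-1}$ are linearly independent by analyticity, so the values of $\Im Q$ span the skew-symmetric elements. In both cases, Lemma \ref{l:forms} with $W=I$ gives $\Gr=G_\tau$.

Since $K$ commutes with $E^*$, we have $K\subseteq\Gd$. Conversely, let $C\in\Gd$. Then $f\circ C^*=f$, and $|\det C|=1$ by compactness. We have
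\[
\det f(r^{E^*}\theta)=r^{-n\tr E-2\tr H}\det Q(\theta).
\]
So the $C^*$-invariant set $\{\det f\ge1\}$ lies in the closed unit ball and contains every $e_j$. Hence the columns of $C^*$ have length at most $1$. By the equality case of Hadamard's inequality, $C$ is orthogonal. Then $Q\circ C^*=Q$, so $\psi\circ C^*=\psi$, and $C\in K$ by (\ref{e:psi}). \qed

\section{Classification in arbitrary dimension}\label{s:class}

The first corollary solves the problem of Didier et al.\ (2018).

\begin{corollary}\label{c:pairs}
Up to conjugacy, the pairs $(\Gd,\Gr)$ of OFBFs satisfying (\ref{e:eig}) in dimension $(m,n)$ are exactly the pairs $(K,G_\tau)$ that satisfy (a) and (b). Each occurs with $E=I$.
\end{corollary}

\begin{proof}
Take $E=I$, $Z=0$ and diagonal $M_a$. Give all diagonal entries distinct real parts in $(0,1)$. When $\F_a\neq\R$, take them complex, with distinct positive imaginary parts. Then $\mu(M_a)=(1,\dots,1)$, and (c), (d) and (e) hold.
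\end{proof}

The second answers the question of Didier and Pipiras (2012).

\begin{corollary}\label{c:ofbm}
\begin{itemize}
\item[(i)] The symmetry groups of $\R^n$-valued OFBMs are exactly the conjugates of the groups $G_\tau$. This is true with or without assumption (\ref{e:eig}).
\item[(ii)] $G_\tau$ occurs for a time reversible OFBM if and only if no $\A_a$ is $\C$ or $\HH$.
\item[(iii)] Let the eigenvalues of $H$ have real parts in $(0,1)$. Then $H$ is an exponent of an OFBM with symmetry group $G_\tau$ if and only if $H\in\bigoplus M_a+T(G_\tau)$ for some $M_a\in\A_a$ such that $M_a$ is noncentral whenever $\A_a$ is noncommutative, and the $M_a$ with $\A_a=\R$ are distinct.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma \ref{l:forms}, applied to the covariances, does not use (\ref{e:eig}). Every $\tau$ satisfies (b) for $K=\{1\}$ or for $K=\{\pm1\}$. So (i) and (ii) follow from Corollary \ref{c:pairs}. Necessity in (iii) follows from (b)--(e), because admissible matrices are noncentral. For sufficiency, take $K=\{\pm1\}$ if all $\A_a=\R$, and $K=\{1\}$ otherwise.
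\end{proof}

\begin{example}
The number of symmetry types of OFBMs in dimension $n$ is the coefficient of $z^n$ in
\[
\prod_{\beta\in\{1,2,4\}}\ \prod_{d,k\ge1}(1-z^{\beta dk})^{-1}=1+z+4z^2+6z^3+18z^4+26z^5+63z^6+\cdots.
\]
The coefficients $4$ and $6$ correspond to the lists of Didier and Pipiras (2012). For a new type, let $\R^4=\HH$, and let $H$ and $L$ be left multiplication by $\frac12+\mathbf i$ and $\frac12\mathbf j$. Take $AA^*=I+iL$. Then $\B(H,L)=\HH$, so the symmetry group is the group of unit quaternions acting on the right. No time reversible OFBM has this group.
\end{example}

\begin{remark}
For fields, (\ref{e:eig}) cannot simply be dropped. Let $X(t)=\zeta t$ on $\C=\R^2$, where $\zeta$ is a standard complex Gaussian variable. This field has $E=H=I$ and $\Gd=SO(2)$, which is not orbit-closed. We do not treat such boundary exponents.
\end{remark}

\section{On minimal symmetry groups}\label{s:min}

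In this section, $m=1$, $E=1$ and $n\ge2$. We first hold the exponent fixed.

\begin{theorem}\label{t:generic}
Let $H\in M(n,\R)$ satisfy (\ref{e:eig}).
\begin{itemize}
\item[(i)] If $H$ is not scalar, then (\ref{e:ofbm}) defines an OFBM with $\Gr=\{\pm I\}$ for all $A\in M(n,\C)$ outside the zero set of a nonzero real polynomial.
\item[(ii)] If $H$ is scalar, every OFBM with exponent $H$ has an infinite symmetry group.
\item[(iii)] If $H$ is admissible, the conclusion of (i) also holds within the time reversible family $A\in M(n,\R)$. Otherwise, no time reversible OFBM with exponent $H$ has $\Gr=\{\pm I\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $AA^*=S+iV$, and suppose that $\det S\ne0$. After conjugation by $W=S^{1/2}$, the algebra in (\ref{e:group}) is generated by
\begin{equation}\label{e:rational}
\Lambda_H^j(S)S^{-1},\qquad\Lambda_H^j(V)S^{-1},\qquad j\ge0.
\end{equation}
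Thus $\Gr=\{\pm I\}$ if and only if some $n^2$ words in these matrices are linearly independent. The determinant formed from such words is a rational function of $(\Re A,\Im A)$. Cases 1 and 2 of the proof of Theorem \ref{t:main} provide an $A$ at which one of these determinants is nonzero, in the settings of (i) and (iii), respectively. Multiply its numerator by $\det S$ to get the required polynomial. The rest of (iii) is condition (e).

If $H$ is scalar, all $M_a$ are central and equal. By Corollary \ref{c:ofbm}(iii), each $\A_a$ is $\R$ or $\C$, and at most one is $\R$. So either $G_\tau$ has a factor $U(k,\C)$, or $G_\tau=O(n)$. This proves (ii).
\end{proof}

We now let the exponent vary. Let $\mathcal P$ be the set of pairs $(H,Q)$, where $H$ satisfies (\ref{e:eig}) and $Q=AA^*$ is positive definite. It is an open semialgebraic set of dimension $2n^2$. Let $\mathcal P_\tau$ be the subset on which $\Gr$ is conjugate to $G_\tau$.

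\begin{theorem}\label{t:codim}
The set $\mathcal P_\tau$ is semialgebraic, of codimension $n^2-\sum_a\beta_ad_a^2$. The parameters with non-minimal symmetry form a set of codimension $2n-2$. Those with multiple exponents form a set of codimension $4n-6$ if $n\ne4$, and $8$ if $n=4$.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the normalizer of $G_\tau$ in $GL(n)$. By the averaging argument in Lemma \ref{l:comm}, $T(\mathcal N)=\A_\tau+T(G_\tau)$. The set $\mathcal Y=\{(H,Q)\in\mathcal P:\Gr=G_\tau\}$ lies in the vector space
\[
\mathcal V=T(\mathcal N)\times\{Q=Q^*:\ \Re Q,\Im Q\in\A_\tau\},
\]
whose dimension is $\dim\mathcal N+\dim\A_\tau$. On $\mathcal V\cap\mathcal P$ we have $\Gr\supseteq G_\tau$, with equality exactly when some $\dim\A_\tau$ words in (\ref{e:rational}) are linearly independent. So $\mathcal Y$ is semialgebraic and open in $\mathcal V$. It is nonempty by Corollary \ref{c:pairs} and the last assertion of Theorem \ref{t:main}.

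The map $(g,H,Q)\mapsto(gHg^{-1},gQg^*)$ takes $GL(n)\times\mathcal Y$ onto $\mathcal P_\tau$, and each of its fibers is a copy of $\mathcal N$. Hence $\dim\mathcal P_\tau=n^2+\dim\A_\tau$, which is the first claim.

A factor occupying $b=\beta dk$ dimensions contributes $b^2/(\beta k^2)$ to $\dim\A_\tau$. If $s\ge2$, then $\dim\A_\tau\le(n-1)^2+1$, and this value is attained. If $s=1$ and $G_\tau\ne\{\pm I\}$, then $\dim\A_\tau\le n^2/2\le(n-1)^2+1$. This gives the codimension $2n-2$.

The group $G_\tau$ is infinite exactly when some factor has $\beta k\ge2$. If its size $b$ is even, then $\dim\A_\tau\le(n-b)^2+b^2/2$, and this is attained by $M(n-b,\R)\oplus M(b/2,\C)$. If $b$ is odd, then $k\ge3$, and the bound $(n-b)^2+b^2/9$ is smaller than the bound for $b-1$. By convexity, it remains to compare $b=2$ with the largest even $b\le n$. The first bound minus the second is $(n-3)^2/2$ for odd $n$, and $(n-2)(n-6)/2$ for even $n$. So the maximum is $(n-2)^2+2$, except that it is $8$ when $n=4$.
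\end{proof}

\appendix
\section{On the generation of matrix algebras}

Throughout, $\A=M(d,\F)$. We use some standard facts about $\mu=\mu(M)$. The degrees of the invariant factors of $\widehat M$ form the partition conjugate to $\mu$. The centralizer of $\widehat M$ has complex dimension $\sum\mu_j^2$. Every quaternionic matrix $M$ is conjugate to a complex matrix $Y$ with eigenvalues in the closed upper half-plane (see Zhang (1997)). Then $\widehat M$ is similar to $Y\oplus\overline Y$. Consequently,
\begin{equation}\label{e:parity}
\text{for }\F=\HH,\text{ each odd part of }\mu\text{ occurs an even number of times.}
\end{equation}

Fix $L$. A \emph{test polynomial} is the determinant, in a real basis of $\A$, of $\dim\A$ words in the matrices $\Lambda_M^j(I)$ and $\Lambda_M^j(L)$. It is a homogeneous polynomial in $M$. We have $\B(M,L)=\A$ if and only if some test polynomial is nonzero at $M$.

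The complexification of $\A$ is $M(N,\C)$ if $\F=\R$ or $\HH$, through $Y\mapsto\widehat Y$. If $\F=\C$, it is $M(N,\C)^2$, through $Y\mapsto(Y,\overline Y)$. Polynomial and rational identities extend from $\A$ to its complexification.

\begin{lemma}\label{l:degen}
Let $M,J\in\A$ satisfy $\rank\widehat J^{\,k}\le N-(\mu_1+\dots+\mu_k)$ for all $k\ge1$, where $\mu=\mu(M)$ is padded with zeros. If a homogeneous polynomial $p$ on $\A$ vanishes at all conjugates of $M$, then $p(J)=0$.
\end{lemma}

\begin{proof}
Let $\F=\R$ or $\HH$. For $\F=\C$, apply the same argument in both components. The identity $p(gMg^{-1})=0$ extends to complex $g$. By homogeneity, $p$ vanishes on the similarity class of $\varepsilon\widehat M$ for each $\varepsilon>0$. This class contains the direct sum of the companion matrices of the polynomials $\varepsilon^{\deg q}q(z/\varepsilon)$, where $q$ runs over the invariant factors of $\widehat M$. As $\varepsilon\to0$, that sum tends to a nilpotent $J_0$ with $\rank J_0^k=N-(\mu_1+\dots+\mu_k)$. So $p$ vanishes on the closure of the class of $J_0$. By Gerstenhaber's theorem (Collingwood and McGovern (1993), Section 6.2), this closure consists of all $Y$ with $\rank Y^k\le\rank J_0^k$ for every $k$.
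\end{proof}

We also use the following observation. Let $T$ be a real tridiagonal matrix with all entries next to the diagonal nonzero. Then $e_1$ is cyclic for $T$ and $T^*$, so
\begin{equation}\label{e:tri}
\text{the matrices }T^je_{11}T^l,\ j,l\ge0,\text{ span }M(d,\R).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:irrev}]
If $\A=\C$, take $L=\mathbf i$. If $\A=\HH$, take an imaginary $L$ that does not commute with $M$. Then $L$ and $[M,L]$ are nonzero orthogonal imaginary quaternions. They generate $\HH$, and (\ref{e:ad}) applies.

Let $d\ge2$. Take $(u,v)=(0,0)$, $(\mathbf i,0)$ or $(\mathbf i,\mathbf j)$ for $\F=\R$, $\C$ or $\HH$, respectively. Put
\[
J=e_{12},\qquad T=\sum_{j<d}(e_{j,j+1}-e_{j+1,j}),\qquad L=T+ue_{11}+ve_{22}.
\]
The algebra $\B(J,L)$ contains $\Lambda_J(I)=e_{12}+e_{21}$ and $\Lambda_J^2(I)=2e_{11}$. So it contains $e_{22}$, $ue_{11}=e_{11}Le_{11}$, $ve_{22}=e_{22}Le_{22}$ and $T$. By (\ref{e:tri}), it equals $\A$.

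Since $M$ is noncentral, $\mu_1\le N-1$. For $\F=\HH$, (\ref{e:parity}) improves this to $\mu_1\le N-2$. Thus $\rank\widehat J\le N-\mu_1$, and $J^2=0$. Apply Lemma \ref{l:degen} to a test polynomial that is nonzero at $J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rev}]
Write $\B(M)=\B(M,0)$.

\medskip
\emph{Step 1: the case $d=2$.} Traceless Hermitian $2\times2$ matrices satisfy $YZ+ZY=2\langle Y,Z\rangle I$ for a Euclidean inner product. So, if the span of the $\Lambda_M^j(I)$ has dimension $r+1$, then $\B(M)$ is generated by $r$ anticommuting involutions, and $\dim\B(M)\le2^r$. Thus $\B(M)=\A$ requires $r\ge2,3,4$ for $\F=\R,\C,\HH$, respectively.

These bounds also suffice. For $\R$ and $\C$, the span then contains all Hermitian matrices. For $\HH$, four anticommuting involutions generate a quotient of a simple Clifford algebra of dimension $16=\dim\A$.

Replacing $M$ by $W^{-1}MW$ amounts to considering the span of the $\Lambda_M^j(WW^*)$. The matrices $WW^*$ form an open set of Hermitian matrices. So the largest attainable dimension is the degree $\nu$ of the minimal polynomial of $\Lambda_M$ on the Hermitian matrices. We must show that $M$ is admissible exactly when $\nu\ge3,4,5$, respectively. Let $\lambda_1,\lambda_2$ be the eigenvalues of $M$.
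\begin{itemize}
\item $\F=\R$. The eigenvalues of $\Lambda_M$ are $2\lambda_1$, $\lambda_1+\lambda_2$, $2\lambda_2$. If $M$ is a Jordan block, so is $\Lambda_M$. Hence $\nu=3$ if and only if $M$ is not scalar.
\item $\F=\C$. A Jordan block gives $\nu=3$. Otherwise, $\Lambda_M$ is diagonalizable with eigenvalues $\lambda_j+\overline{\lambda_l}$. These four numbers are distinct if and only if $(\lambda_1-\lambda_2)^2\notin\R$.
\item $\F=\HH$. Take $M$ complex, with $\Im\lambda_j\ge0$. The Hermitian matrices are the sums of a complex Hermitian matrix and a matrix $z(e_{12}-e_{21})\mathbf j$, $z\in\C$. On the second summand, $\Lambda_M$ multiplies $z$ by $\lambda_1+\lambda_2$. If some $\lambda_j$ is real, this gives no new eigenvalue, and $\nu\le4$. Otherwise it gives two new ones. The first summand contributes degree at least $3$, unless $M=\lambda_1I$, when it contributes $1$. Hence $\nu\ge5$ if and only if $\mu=(1,1,1,1)$.
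\end{itemize}
In each case the condition found is admissibility. In Steps 2--5, let $d\ge3$.

\medskip
\emph{Step 2: necessity.} Admissibility is invariant under conjugation, so suppose that $\B(M)=\A$. Then $\widehat M$ and $\widehat M^*$ generate $M(N,\C)$ over $\C$. Under (E1), they would have a common eigenvector, which is impossible. Under (E2), subtracting scalars from them would give generators $Y,Z$ with scalar squares. Then $YZ+ZY$ would commute with both, and so be scalar. Hence $I,Y,Z,YZ$ would span $M(N,\C)$, which is also impossible.

Consider (E4), so that $\F=\HH$ and $\mu=(2d-4,2,2)$. First let $M=g\diag(h_1I_{d-2},h_2,h_3)g^{-1}$ with real $h_j$. Then
\[
M=h_1I+v_1w_1^*+v_2w_2^*,
\]
where $v_j,w_j\in\HH^d$, the products $w_j^*v_j$ are real, and $w_1^*v_2=w_2^*v_1=0$. Multiply $v_2$ and $w_2$ on the right by a unit quaternion to make $v_1^*v_2$ real. Then multiply all four vectors on the right by another unit quaternion to make $w_1^*w_2$ complex. This leaves $M$ unchanged, and the Gram matrix of the four vectors is now complex. By the Gram--Schmidt process, they have complex coordinates in some orthonormal basis. So $M$ is unitarily conjugate to a complex matrix, and $\B(M)\ne\A$.

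All test polynomials therefore vanish at these matrices. By complexification, they vanish at $g\diag(z_1I_{2d-4},z_2I_2,z_3I_2)g^{-1}$ for all $g\in GL(2d,\C)$ and $z_j\in\C$. A general $\widehat M$ with $\mu=(2d-4,2,2)$ is similar to a block triangular matrix whose diagonal blocks are scalar and have these sizes. Perturbing the scalars to make them distinct shows that $\widehat M$ is a limit of the matrices above. So $\B(M)\ne\A$ under (E4).

\medskip
\emph{Step 3: a conjugate in general position.} Let $M$ be admissible. If $\F=\HH$, then
\begin{equation}\label{e:muH}
\mu_1\le2\lfloor d/2\rfloor,\qquad\mu_1+\mu_2\le2d-2.
\end{equation}
Indeed, if $\mu_1=d$ were odd, (\ref{e:parity}) would force $\mu=(d,d)$, which is (E2). If $\mu_1+\mu_2=2d-1$, then $\mu=(d,d-1,1)$, which violates (\ref{e:parity}).

Consider the real matrix
\[
J=e_{12}+e_{23}+e_{43}+e_{45}+e_{65}+e_{67}+\cdots,
\]
which has one term for each pair of consecutive indices. We have $\rank J\le\lceil d/2\rceil$, $J^2=e_{13}$ and $J^3=0$. So $M$ and $J$ satisfy the hypothesis of Lemma \ref{l:degen}. For $\F=\HH$, the ranks double and we use (\ref{e:muH}). The matrix $Y=J$ has the following two properties:
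\begin{itemize}
\item[$(\alpha)$] $Y+Y^*$ has $d$ distinct eigenvalues;
\item[$(\beta)$] every Hermitian matrix in $\A$ that commutes with $Y$ is a real scalar.
\end{itemize}
Property $(\alpha)$ holds because the symmetric matrix $J+J^*$ has a cyclic vector. For $(\beta)$, note that $J^2(J^*)^2=e_{11}$, so $J$ and $J^*$ generate $M(d,\R)$ by (\ref{e:tri}).

Property $(\alpha)$ says that the powers $(Y+Y^*)^j$, $0\le j<d$, are linearly independent. Property $(\beta)$ says that $[Y,\cdot\,]$ is injective on traceless Hermitian matrices. Each is thus the nonvanishing of one of several minors, which are homogeneous in $Y$. Apply Lemma \ref{l:degen} to a product of two minors that are nonzero at $J$. It follows that $(\alpha)$ and $(\beta)$ hold on a nonempty open subset of the conjugacy class $\mathcal O$ of $M$.

\medskip
\emph{Step 4: the remaining obstruction.} If $\F=\C$, subtract an imaginary scalar so that $\tr M$ is real. This changes neither $\Lambda_M$ nor $\mu$. Let $Y\in\mathcal O$ satisfy $(\alpha)$ and $(\beta)$. We claim that either $\B(Y)=\A$, or $\F\ne\R$ and $Y$ is unitarily conjugate to a matrix over $\F_0$. Here $\F_0=\R$ if $\F=\C$, and $\F_0=\C$ if $\F=\HH$.

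Diagonalize $Y+Y^*$ unitarily. By $(\alpha)$, $\B(Y)$ contains every $e_{jj}$. By (\ref{e:ad}), it contains $Y_{jl}e_{jl}=e_{jj}[Y,e_{ll}]$ for $j\ne l$. Note that $Y_{lj}=-\overline{Y_{jl}}$. By $(\beta)$, the graph of the nonzero off-diagonal entries is connected. After a diagonal unitary conjugation, the entries along a spanning tree are real. Then $\B(Y)\supseteq M(d,\R)$, so $\B(Y)=M(d,\F_1)$ for a subalgebra $\F_1\subseteq\F$.

The off-diagonal entries of $Y$ lie in $\F_1$. So do the differences $Y_{jj}-Y_{ll}$, which are entries of $[Y,e_{jl}]$. Hence $Y\in M(d,\F_1)+uI$ for some $u\in\F$, and $[u,\F_1]\subseteq\F_1$ by (\ref{e:ad}). Suppose that $\F_1\ne\F$. If $\F=\C$, then $\F_1=\R$, and $u$ is real because $\tr Y$ is. If $\F=\HH$, then $\F_1=\R$ or $\F_1=\R+\R\iota$ with an imaginary unit $\iota$. In the latter case $[u,\iota]$ is orthogonal to $\F_1$, hence zero. In both cases $u$ and $\F_1$ lie in one copy of $\C$ in $\HH$. A unit quaternion conjugates this copy to the standard one, which proves the claim.

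\medskip
\emph{Step 5: a dimension count.} For $\F=\R$, Steps 3 and 4 give sufficiency. Let $\F=\C$ or $\HH$, and put $\sigma=\sum\mu_j^2$. The real dimension of $\mathcal O$ is $D=2(d^2-\sigma)$ or $D=4d^2-\sigma$, respectively.

The set $\mathcal O_0=\mathcal O\cap M(d,\F_0)$ is a finite union of $GL(d,\F_0)$-classes, each of dimension at most $D/2$. This is clear for $\F=\C$. For $\F=\HH$, let $w_j(\lambda)$ now denote the kernel increments of a complex $d\times d$ matrix $Y\in\mathcal O_0$. Then
\[
\sigma=\sum_{j,\lambda}\bigl(w_j(\lambda)+w_j(\overline\lambda)\bigr)^2\le4\sum_{j,\lambda}w_j(\lambda)^2.
\]
So the $GL(d,\C)$-class of $Y$ has real dimension $2d^2-2\sum w_j(\lambda)^2\le D/2$.

The subgroup $U(1,\C)O(d)$, respectively $U(d,\C)$, of $U(d,\F)$ preserves these classes. Its codimension is $\kappa=d(d+1)/2-1$, respectively $\kappa=d^2+d$. Thus the unitary conjugates of $\mathcal O_0$ form a finite union of smooth images of manifolds of dimension at most $D/2+\kappa$. If $\kappa<D/2$, they cannot cover the open set of Step 3, and Step 4 gives sufficiency. The inequality $\kappa<D/2$ reads
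\[
\sigma\le d(d-1)/2\quad(\F=\C),\qquad\sigma<2d^2-2d\quad(\F=\HH).
\]

Let $\F=\C$. If $d$ is odd, then $\sigma\le\mu_1d\le d(d-1)/2$. If $d\ge4$ is even, $\mu$ is majorized by $(d/2,d/2-1,1)$, so $\sigma\le d^2/2-d+2\le d(d-1)/2$.

Let $\F=\HH$. If $d=3$, then $\mu_1\le2$ by (\ref{e:muH}). So $\sigma\le12$, with equality only for $\mu=(2,2,2)$. If $d\ge4$, (\ref{e:muH}) shows that $\mu$ is majorized by $(d,d-2,2)$. So $\sigma\le2d^2-4d+8\le2d^2-2d$, with equality throughout only for $\mu=(4,2,2)$. Both equality cases are excluded by (E4).

\medskip
\emph{Step 6: large norms.} Let $d\geq 2$ and $\B(M)=\A$. For a test polynomial $p$ with $p(M)\neq0$, the rational function $g\mapsto p(gMg^{-1})$ is nonzero on a dense set. So the conjugates $M'$ with $\B(M')=\A$ are dense in the class of $M$. It remains to see that $M'+M'^*$ is unbounded on this class. The matrix $M$ is not diagonal, so $M_{jl}\ne0$ for some $j\ne l$. Conjugating by $I+(t-1)e_{jj}$ makes the $(j,l)$ entry of $M'+M'^*$ equal to $tM_{jl}+t^{-1}\overline{M_{lj}}$, which is unbounded as $t\to\infty$.
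\end{proof}

\end{document}
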